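\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{note}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{In-Degree and PageRank without a graph model:\\
Unpredictable links force similar power laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The power-law hypothesis says that PageRank and In-Degree have the same
tail exponent $\alpha$. It is true in some models of the Web and false
in others. We prove a criterion that applies to random directed graphs
with arbitrarily dependent links. Hide a random fraction of the links
and predict them from the rest. If the predictions for the links into
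each page are controlled by its popularity in the $L^r$ norm, where
$1/\alpha+1/r<1$, then the two tails are of the same order. This holds
for every damping factor, uniformly in the size of the graph. The
threshold is sharp: when $1/\alpha+1/r=1$, the PageRank exponent can be
arbitrarily close to one. The criterion yields the hypothesis for
configuration models with clustering and with interactions between
links, and for a large class of Growing Networks with decaying links.
Preferential attachment, the best known counterexample, lies on the
threshold, and an arbitrarily slow power-law decay of its links restores
the hypothesis.
\end{abstract}

\section{Introduction}

The {\em PageRank} of Brin and Page~\cite{BrinPage} is the solution of
the linear system
\begin{equation}\label{pr}
R_v=c\sum_{u\to v}\frac{R_u}{d_u}+(1-c),
\end{equation}
with one equation for each page $v$. Here $d_u$ is the Out-Degree of
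$u$, and $c\in(0,1)$ is the damping factor. Pandurangan et
al.~\cite{Pandurangan} found that on the Web the fraction of pages with
PageRank above $x$ and the fraction with In-Degree above $x$ both decay
like $x^{-\alpha}$, with $\alpha\approx1.1$. The assertion that the two
exponents agree has become known as the {\em power-law hypothesis}.

Litvak, Scheinhardt and Volkovich~\cite{LSV} explained the observation
by turning (\ref{pr}) into a stochastic equation in which the $R_u$ are
independent copies of $R_v$. They pointed out that this independence is
at odds with the clustering of the Web, and that Growing Networks offer
a competing explanation. Their equation was generalized in
\cite{Volkovich,Jelenkovic}, and was then derived, with exact tail
constants, for the directed configuration model and for rank-one
inhomogeneous digraphs \cite{Chen,Lee,Olvera}. For the configuration
model with $\alpha>2$ and bounded Out-Degrees, Cai et al.~\cite{Cai}
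extended the hypothesis to the top ranks, up to factors $n^{o(1)}$.

For Growing Networks the answer turned out to be different. Banerjee and
Olvera-Cravioto~\cite{BOC} proved that under directed preferential
attachment the PageRank has a strictly heavier tail than the In-Degree.
In the trees of Banerjee, Bhamidi and Huang~\cite{BBH} the answer can
depend on $c$. Two results are known that need no particular model.
Garavaglia, van der Hofstad and Litvak~\cite{GHL} showed that the local
limit of a graph determines its limiting PageRank distribution. Henning,
van der Hofstad and Litvak~\cite{HHL} showed that in an undirected graph
the PageRank is at most the degree, with an extension to directed graphs
whose In- and Out-Degrees have bounded ratio; see also~\cite{BHHL}.
Outside this nearly balanced case, the proofs of the hypothesis that we
know rest on independence or on a branching approximation. They do not
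say which property of a directed network is responsible for it.

The aim of this paper is to identify such a property. We borrow an
experiment from link prediction (see e.g.~\cite{Clauset}). A small random
fraction of the links is hidden, and an observer who knows the law of the
graph computes the conditional expectation $Q$ of the missing part of
the transition matrix. The column $Q(\cdot,v)$ tells where the observer
expects the hidden links into $v$ to come from. We assume that its
normalized $L^r$ norm is at most of the order of a weight $w_v$, which
one may think of as the In-Degree. Our main results,
Theorems~\ref{tmain} and~\ref{tpl}, show that if $w$ has tail index
$\alpha$ and
\begin{equation}\label{threshold}
\frac1\alpha+\frac1r<1,
\end{equation}
then for every $c$ the tail of the PageRank is at most a constant times
the power law that bounds $w$. A matching lower bound follows under a
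mild condition on the Out-Degrees. Moreover, almost every page of high
PageRank lies a bounded number of links downstream of a hub. We assume
no independence, no tree structure and no local limit. Short-range links
may be arbitrary, and the other links may come in clusters such as
triangles.

Condition (\ref{threshold}) cannot be relaxed to an equality
(Theorem~\ref{tsharp}), and it accounts for both kinds of examples. The
configuration model has $r=\infty$. So do its versions with motifs and
with any bounded interaction between links (Theorem~\ref{tgibbs}).
Preferential attachment satisfies our assumption for all
$r<\alpha/(\alpha-1)$, which just misses (\ref{threshold}). If links
become obsolete at any positive power rate, then (\ref{threshold}) holds,
and so does the hypothesis. We prove this for Growing Networks with
general popularity dynamics (Theorem~\ref{tgrow} and
Corollary~\ref{cpa}).

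The proof replaces the stochastic equation by an inequality. We count
the random surfers who enter the set of highly ranked pages from outside.
The link through which they enter comes from a page of lower rank, so
deleting it cannot destroy the high rank of its target. This allows us to
treat the link as hidden. The ingredients have classical origins. We use
the hitting probabilities of Hopcroft and Sheldon~\cite{Hopcroft}, an
elementary form of the Georgii--Nguyen--Zessin formula~\cite{Nguyen}, and
the integration of level-set inequalities familiar from
Burkholder~\cite{Burkholder}.

\section{Preliminaries}
\label{prelim}

The set of pages is $V=\{1,\ldots,n\}$. For a vector $f\ge0$ on $V$ we
write
\[
f(\cA)=\sum_{v\in\cA}f_v,\qquad
\|f\|_p=\Big(\frac1n\sum_{v}f_v^p\Big)^{1/p},\qquad
\|f\|_\infty=\max_v f_v .
\]
The conjugate exponent of $r\in(1,\infty]$ is $r'=r/(r-1)$, with
$\infty'=1$. Thus (\ref{threshold}) reads $r'<\alpha$. A vector without
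a subscript inside a probability is evaluated at a uniformly chosen page.
For example, $\PP(R>x)=n^{-1}\sum_v\PP(R_v>x)$. We consider sequences of
graphs and suppress the index $n$. Constants never depend on $n$ or $x$.
We use $K$ for constants in assumptions and $C$ for constants that may
change from line to line. The notation $a\asymp b$ means $b/C\le a\le Cb$.

A {\em power law of index $\alpha$} is a nonincreasing function
$T:[1,\infty)\to(0,\infty)$ such that $T(tx)/T(x)\to t^{-\alpha}$ as
$x\to\infty$, for each $t>0$. We need the following form of Karamata's
theorem \cite[Section~1.5.6]{BGT}.

\begin{lemma}\label{lkar}
If $T$ is a power law of index $\alpha$ and $1<\alpha<q$, then for
$x\ge1$,
\[
\int_x^\infty T(y)\,dy\le CxT(x),\qquad
1+\int_1^x y^{q-1}T(y)\,dy\le Cx^qT(x).
\]
\end{lemma}

For $q>1$, let $\Phi_q$ be the class of convex functions
$\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$ and
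$\varphi(\lambda t)\le\lambda^q\varphi(t)$ for all $\lambda\ge1$. These
functions are nondecreasing. The class contains $t^p$ for $1\le p\le q$,
and also
\begin{equation}\label{phix}
\varphi_x(t)=\int_0^t\min(y/x,1)^{q-1}\,dy,\qquad x>0.
\end{equation}

\begin{lemma}\label{lyoung}
Let $\varphi\in\Phi_q$ and $\psi(t)=\varphi(t)/t$. Then $\psi$ is
continuous and nondecreasing on $(0,\infty)$, it satisfies
$\psi(\lambda t)\le\lambda^{q-1}\psi(t)$ for $\lambda\ge1$, and
\[
y\,\psi(t)\le\eta\,\varphi(t)+\eta^{1-q}\varphi(y),
\qquad y,t>0,\quad 0<\eta<1 .
\]
\end{lemma}
\begin{proof}
The properties of $\psi$ follow from the definition of $\Phi_q$. If
$y\le\eta t$, the first term on the right suffices. Otherwise
$\psi(t)\le\psi(y/\eta)\le\eta^{1-q}\psi(y)$.
\end{proof}

Finally, a binomial variable $h$ with parameters $M$ and $\varepsilon$
obeys the Chernoff bound
\begin{equation}\label{chernoff}
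\PP(h<\varepsilon M/2)\le e^{-\varepsilon M/8}.
\end{equation}

\section{The model}
\label{model}

We now describe the class of graphs and state our assumption on their
law.

\subsection{Links and surfers}

Each page $u$ has a fixed number $d_u\ge1$ of {\em slots}. A slot is
empty or holds a link leaving $u$. Empty slots represent dangling pages
and broken links. The Web graph $G$ is a random directed multigraph of
this kind, $D_v$ is the In-Degree of $v$, and $R$ solves (\ref{pr}),
with links counted by multiplicity. Random Out-Degrees are handled by
conditioning on them. When we delete links, we leave their slots empty
and keep $d_u$ unchanged.

Start one surfer at every page. At each step a surfer stops with
probability $1-c$. Otherwise it picks a uniform slot of its current page
and follows the link, or is lost if the slot is empty. Then $R_v$ is the
expected number of surfers who stop at $v$. Restarting the lost surfers
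at uniform pages would multiply $R$ by a common factor between $1$ and
$1/(1-c)$, so this convention does not affect the order of the tails.

Let $F_v=F_v^c(G)$ be the expected number of surfers who ever visit $v$.
Give a link leaving $u$ the weight $c/d_u$, and a path the product of the
weights of its links. Then $F_v$ is the total weight of the paths that
reach $v$ for the first time at their end. In particular, deleting links
can only decrease $F$. A surfer makes on average at most $1/(1-c)$
visits, so
\begin{equation}\label{basic}
R_v\le F_v,\qquad 1\le F_v\le n,\qquad \|F\|_1\le\frac1{1-c}.
\end{equation}

\subsection{Clustering}

We allow two sources of clustering. The first is proximity. Let $\rho$
be a deterministic metric on $V$, with values in $[0,\infty]$, such that
\[
\max_v\sum_y s^{\rho(y,v)}\le\kappa(s)\qquad\mbox{for all }s\in(0,1),
\]
where $\kappa(s)<\infty$ does not depend on $n$. For instance, $\rho$ may
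be the distance in a lattice, or it may equal $1$ between distinct pages
of the same site and $\infty$ between sites, for sites of bounded size.
Any links $u\to v$ with $\rho(u,v)\le1$ may be declared {\em local}. We
only ask that no two local links be parallel. A page then receives at
most $2\kappa(1/2)$ local links.

The second source is that links may be created together. The non-local
links are partitioned, possibly at random, into {\em cells}. Each cell
$\beta$ has at most $k$ links, and its set $V(\beta)$ of endpoints has at
most $k$ pages. A cell may be a single link, a reciprocal pair, a
triangle, and so on. Let $m_\beta(u)$ be the number of links of $\beta$
that leave $u$, and put
\[
P_\beta(u,v)=\frac1{d_u}\times
\begin{cases}
m_\beta(u), & v\in V(\beta)\setminus\{u\},\\
\mbox{number of loops of $\beta$ at $u$}, & v=u,\\
0, & \mbox{otherwise.}
\end{cases}
\]
Note that $d_uP_\beta(u,v)$ is at least the number of links $u\to v$ in
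$\beta$. If $\beta$ is a single link, then $P_\beta$ is exactly its
contribution to the transition matrix. On a first reading one may assume
that all cells are single links and that there are no local links, with
$\rho=\infty$ off the diagonal.

\subsection{The main condition}

Fix $\varepsilon\in(0,1)$. Given $G$ and its cells, hide each cell
independently with probability $\varepsilon$. The {\em visible graph} $H$
consists of the local links and the cells that are not hidden. The
{\em prediction matrix} is
\begin{equation}\label{Q}
Q(u,v)=\frac1\varepsilon\,
\E\Big[\sum_{\beta\ \rm hidden}P_\beta(u,v)\;\Big|\;H\Big].
\end{equation}
Let $r\in(1,\infty]$, and let $w$ be a deterministic vector with all
$w_v\ge1$.

\medskip\noindent
{\bf Condition $U(r,w)$.} {\em For each $\varepsilon\in(0,1)$ there is a
random variable $Z\ge1$ such that, almost surely,
\begin{equation}\label{U}
\|nQ(\cdot,v)\|_r\le Zw_v\qquad\mbox{for all }v\in V,
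\end{equation}
and $\E Z^j\le K(\varepsilon,j)$ for all $j\ge1$, uniformly in $n$.}
\medskip

The norm $\|nQ(\cdot,v)\|_1=\sum_uQ(u,v)$ is the predicted In-Degree of
$v$, with each link weighted by $1/d_u$. When $w_v$ is of this order,
(\ref{U}) is a reverse H\"older inequality. It says that the observer
cannot narrow down the sources of the hidden links into $v$ to a small
set. For $r=\infty$ and $w=1+D$ it says that no link is predicted better
than in the configuration model, up to a factor. This factor need not be
close to one.

\begin{note}\label{ninfo}
It suffices to check (\ref{U}) for an observer who sees more than $H$.
Indeed, taking conditional expectations given $H$ preserves (\ref{U}),
with $Z$ replaced by $\E[Z\mid H]$, and this does not increase the
moments of $Z$. In models with random vertex weights, our results are
applied conditionally on those weights.
\end{note}

\section{Analysis}
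\label{analysis}

We first prove a deterministic inequality for the level sets of $F$. We
then average it over the hidden cells, and obtain a bound that is valid
for every random graph. Condition $U(r,w)$ enters only after that.

In Lemmas~\ref{lremove}--\ref{lmodular} the damping factor is an
arbitrary number $s\in(0,1)$, and $F=F^s$. We write $H-\beta$ for $H$
without the cell $\beta$, and
\[
S(y,v)=s^{\rho(y,v)},\qquad S(y,\cA)=\sum_{v\in\cA}S(y,v),\qquad
\kappa=\kappa(s),\qquad \delta=\frac{1-s}k .
\]

\begin{lemma}\label{lremove}
For every cell $\beta$ of $H$, every page $v$ and every $p\ge1$,
\begin{align}
F_v(H)&\le F_v(H-\beta)+s\sum_{z\in V(\beta)}F_z(H-\beta),\label{rem1}\\
\|F(H)\|_p&\le\Big(1+\frac{k}{1-s}\Big)\|F(H-\beta)\|_p.\label{rem2}
\end{align}
\end{lemma}
\begin{proof}
Until it uses a link of $\beta$, a surfer in $H$ behaves as a surfer in
$H-\beta$. Let $g(z,v)$ be the probability that a surfer in $H$ started
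at $z$ is at $v$ at some positive time. A surfer who visits $v$ either
gets there without using $\beta$, or reaches some $z\in V(\beta)$ without
using $\beta$ and is at $v$ strictly later. Hence
\[
0\le F_v(H)-F_v(H-\beta)\le\sum_{z\in V(\beta)}F_z(H-\beta)\,g(z,v).
\]
Since $g\le s$, we get (\ref{rem1}). Since $\sum_vg(z,v)\le1/(1-s)$, the
sum of the differences over $v$ is at most
$k\max_zF_z(H-\beta)/(1-s)$. The unnormalized $\ell^p$ norm of a
nonnegative vector lies between its maximum and its sum, which gives
(\ref{rem2}).
\end{proof}

The next lemma is the key step. Each summand in its last term depends
only on a cell and on the graph with that cell removed.

\begin{lemma}\label{llevel}
For $x>0$ let $\cA=\{v:F_v(H)>x\}$ and
$\cA_\beta=\{v:F_v(H-\beta)>\delta x\}$. Then
\[
\sum_{v\in\cA}F_v(H)\le C\sum_yS(y,\cA)
+C\sum_{\beta}\sum_{u,y}F_u(H-\beta)\,P_\beta(u,y)\,S(y,\cA_\beta),
\]
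where $\beta$ runs over the cells of $H$, and $C$ depends only on $s$,
$k$ and $\kappa$.
\end{lemma}
\begin{proof}
Let $M$ be the expected number of surfers who visit $\cA$. The left-hand
side is at most $M/(1-s)$, so it is enough to bound $M$.

Take a surfer who visits $\cA$, and let $v$ be the first page of $\cA$
on its path. Every visited page other than the starting page is entered
for the first time through some link. Follow these first-entry links
backwards from $v$ for as long as they are local. The times of first
visit decrease strictly along the way. We therefore end at a page $y$
such that the surfer makes at least $\rho(y,v)$ steps after its first
visit to $y$. Given the path up to that visit, this has probability at
most $S(y,v)$. There are two possibilities for $y$.

If $y$ is the starting page, then summing over $y$ and $v\in\cA$ gives a
contribution to $M$ of at most $\sum_yS(y,\cA)$.

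Otherwise $y$ is first entered through a link of some cell $\beta$. Let
$u$ be the source of the first link of $\beta$ that the surfer uses. The
surfer is at $u$ before its first visit to $y$, hence before its first
visit to $\cA$. Thus $u\ne y$ and $u\notin\cA$. The expected number of
visits to $u$ before $\beta$ is used is at most $F_u(H-\beta)/(1-s)$. So
the expected number of surfers whose first use of $\beta$ starts from $u$
is at most $F_u(H-\beta)m_\beta(u)/((1-s)d_u)$. By the strong Markov
property at the first visit to $y$, this case contributes at most
\begin{equation}\label{case2}
\frac1{1-s}\sum_\beta\ \sum_{u\in V(\beta)\setminus\cA}
F_u(H-\beta)\frac{m_\beta(u)}{d_u}
\sum_{y\in V(\beta)\setminus\{u\}}S(y,\cA).
\end{equation}

It remains to show that, for $u\in V(\beta)\setminus\cA$,
\begin{equation}\label{swap}
\sum_{y\in V(\beta)\setminus\{u\}}S(y,\cA)\le
k\kappa\sum_{y\in V(\beta)\setminus\{u\}}S(y,\cA_\beta).
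\end{equation}
The left-hand side is at most $k\kappa$. If some
$z\in V(\beta)\setminus\{u\}$ lies in $\cA_\beta$, then the sum on the
right is at least $S(z,z)=1$, and (\ref{swap}) holds. If there is no such
$z$, we use (\ref{rem1}) together with $F_u(H-\beta)\le F_u(H)\le x$. For
$v\in\cA$ this gives
\[
x<F_v(H)\le F_v(H-\beta)+sx+(k-1)\delta x,
\]
that is, $F_v(H-\beta)>\delta x$. Hence $\cA\subset\cA_\beta$, and
(\ref{swap}) holds again. Substituting (\ref{swap}) into (\ref{case2})
completes the proof.
\end{proof}

From now on $H$ is the random visible graph.

\begin{lemma}\label{lhide}
For any nonnegative functions $a_{uv}$ of a graph,
\[
\E\sum_{\beta\ \rm visible}\sum_{u,v}P_\beta(u,v)\,a_{uv}(H-\beta)
=(1-\varepsilon)\,\E\sum_{u,v}Q(u,v)\,a_{uv}(H).
\]
\end{lemma}
\begin{proof}
Condition on $G$ and its cells, and fix a cell $\beta$. The graph formed
by the local links and the other visible cells is independent of whether
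$\beta$ is hidden. It equals $H-\beta$ if $\beta$ is visible and $H$ if
$\beta$ is hidden. Therefore the left-hand side equals
\[
\frac{1-\varepsilon}{\varepsilon}\,
\E\sum_{\beta\ \rm hidden}\sum_{u,v}P_\beta(u,v)\,a_{uv}(H).
\]
Now condition on $H$ and use (\ref{Q}).
\end{proof}

The following inequality takes the place of the stochastic equation of
\cite{LSV}. It requires no assumption on the law of $G$.

\begin{lemma}\label{lmodular}
Let $F=F^s(H)$, $N=\|F\|_p$ with $p\ge1$, and
$(FQ)_v=\sum_uF_uQ(u,v)$. For every $j\ge0$ and $\varphi\in\Phi_q$,
\begin{equation}\label{modular}
\E\Big[N^j\sum_v\varphi(F_v)\Big]\le
C\,\E\Big[N^j\sum_v\varphi\big(1+(FQ)_v\big)\Big],
\end{equation}
where $C$ depends only on $s$, $k$, $\kappa$, $j$ and $q$.
\end{lemma}
\begin{proof}
Put $Y_v=\sum_y(1+(FQ)_y)S(y,v)$. Multiply the inequality of
Lemma~\ref{llevel} by $N^j$. In its last term, (\ref{rem2}) lets us
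replace $N^j$ by $\|F(H-\beta)\|_p^j$ at the cost of a constant. In its
first term we enlarge $\cA$ to $\{v:F_v>\delta x\}$. Lemma~\ref{lhide}
then gives
\begin{equation}\label{goodlambda}
\E\Big[N^j\sum_vF_v\one\{F_v>x\}\Big]\le
C\,\E\Big[N^j\sum_vY_v\one\{F_v>\delta x\}\Big].
\end{equation}
Since $F\ge1$, this also holds for $x=0$. Let $\psi(t)=\varphi(t)/t$, and
integrate (\ref{goodlambda}) over $x$ with respect to the measure $\nu$
on $[0,\infty)$ defined by $\nu([0,t))=\psi(t)$. By Lemma~\ref{lyoung},
\begin{align*}
\E\Big[N^j\sum_v\varphi(F_v)\Big]
&\le C\,\E\Big[N^j\sum_vY_v\,\psi(F_v/\delta)\Big]\\
&\le C\delta^{1-q}\,\E\Big[N^j\sum_v
\big(\eta\,\varphi(F_v)+\eta^{1-q}\varphi(Y_v)\big)\Big].
\end{align*}
The left-hand side is finite because $F\le n$. We choose $\eta$ so small
that the first term on the right can be moved to the left. Finally, all
row and column sums of $S/\kappa$ are at most one. Convexity and
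$\varphi(0)=0$ therefore give
\[
\sum_v\varphi(Y_v)\le\sum_y\varphi\big(\kappa(1+(FQ)_y)\big)
\le\kappa^q\sum_y\varphi\big(1+(FQ)_y\big).\qedhere
\]
\end{proof}

We can now compare the PageRank with the weights $w$.

\begin{theorem}\label{tmain}
Suppose that $G$ satisfies $U(r,w)$ and that $\|w\|_p\le K$ for some
finite $p>r'$. Then for every $c\in(0,1)$ and $q>1$ there is a constant
$C$ such that, for all $\varphi\in\Phi_q$,
\[
\E\sum_v\varphi(R_v)\le\E\sum_v\varphi\big(F^c_v(G)\big)
\le C\sum_v\varphi(w_v).
\]
The constant depends only on $c,q,r,p,k,K$, the function $\kappa$ and the
moment bounds in $U(r,w)$.
\end{theorem}
\begin{proof}
The classes $\Phi_q$ increase with $q$, so we may assume $q\ge p$. Take
$\varepsilon=(1-c)/2$ and $s=c/(1-\varepsilon)<1$. Given $G$ and its
cells, a path with $i$ links is visible with probability at least
$(1-\varepsilon)^i$. The path formula for $F$ thus shows that $F^c_v(G)$
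is at most the conditional expectation of $F^s_v(H)$. By (\ref{basic})
and Jensen's inequality, it suffices to bound $\E\sum_v\varphi(F_v)$ for
$F=F^s(H)$.

By H\"older's inequality and (\ref{U}),
$(FQ)_v\le Zw_v\|F\|_{r'}$. All three factors are at least one, so
\begin{equation}\label{holder}
1+(FQ)_v\le2Z\,\|F\|_{r'}\,w_v .
\end{equation}
Let $N=\|F\|_p\ge1$, and define $\theta$ by $1/r'=1-\theta+\theta/p$.
Then $0\le\theta<1$, because $1\le r'<p$. Interpolation and (\ref{basic})
yield
\begin{equation}\label{interp}
\|F\|_{r'}\le\|F\|_1^{1-\theta}N^\theta\le\frac{N^\theta}{1-s}.
\end{equation}
We apply Lemma~\ref{lmodular} with $j=q$ and the function $t^p$, and
divide by $n$. Using (\ref{holder}), (\ref{interp}), H\"older's
inequality and the moment bounds for $Z$, we obtain
\[
\E N^{q+p}\le C\|w\|_p^p\,\E\big[Z^pN^{q+\theta p}\big]
\le C\big(\E N^{q+p}\big)^{(q+\theta p)/(q+p)} .
\]
The last exponent is smaller than one and $N\le n$. Hence
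$\E N^{q+p}\le C$.

Now apply Lemma~\ref{lmodular} with $j=0$ and the given $\varphi$. Since
$\|F\|_{r'}\le N$, inequality (\ref{holder}) gives
\[
\E\sum_v\varphi(F_v)\le C\,\E\big[(2ZN)^q\big]\sum_v\varphi(w_v).
\]
The expectation on the right is bounded, again by H\"older's inequality.
\end{proof}

This leads to the power-law hypothesis.

\begin{theorem}\label{tpl}
Let $T$ be a power law of index $\alpha>1$, and let $1/\alpha+1/r<1$.
Suppose that $G$ satisfies $U(r,w)$ and that $\PP(w>x)\le KT(x)$ for
$x\ge1$. Then the following hold for every $c\in(0,1)$.
\begin{itemize}
\item[(i)] $\PP(R>x)\le CT(x)$ for all $x\ge1$.
\item[(ii)] Assume in addition that
$\sup_n\|d\,\one\{d>m\}\|_{r'}\to0$ as $m\to\infty$, and that
$\PP(D>x)\ge T(x)/K$ for $1\le x\le x_n$. Then
\[
\PP(R>x)\asymp\PP(D>x)\asymp T(x)\qquad\mbox{for }C\le x\le x_n/C .
\]
\item[(iii)] For each $\gamma>0$ there are $\eta>0$, $\ell$ and $x_0$,
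independent of $n$, with the following property. For $x\ge x_0$, the
expected fraction of pages that have $R_v>x$ but cannot be reached in at
most $\ell$ steps from $\{y:w_y>\eta x\}$ is at most $\gamma T(x)$.
\end{itemize}
\end{theorem}
\begin{proof}
Fix $r'<p<\alpha<q$. The tail bound on $w$ implies $\|w\|_p\le C$, so
Theorem~\ref{tmain} applies. In this proof $F=F^c(G)$.

(i) For the function (\ref{phix}) and $x\ge1$, Lemma~\ref{lkar} gives
\[
\frac1n\sum_v\varphi_x(w_v)
=\int_0^\infty\min(y/x,1)^{q-1}\,\PP(w>y)\,dy\le CxT(x).
\]
Also $\varphi_x(t)\ge t/q$ for $t\ge x$. By Theorem~\ref{tmain},
\begin{equation}\label{mass}
\frac1n\,\E\sum_vF_v\one\{F_v>x\}\le CxT(x),
\end{equation}
and (i) follows.

(ii) As in \cite{GHL,HHL}, we keep only the links from pages of small
Out-Degree. We must show that the other links do not account for the
hubs. Given $\eta\in(0,1)$, choose $m$ with
$\|d\,\one\{d>m\}\|_{r'}\le\eta$ for all $n$. Let $B_v(\cdot)$ count the
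non-local links into $v$ from pages with $d_u>m$. Take $\varepsilon=1/2$
and write $B=B_v(H)$. A visible cell $\beta$ contributes at most
$\sum_ud_u\one\{d_u>m\}P_\beta(u,v)$ to $B$, and
$B\le B_v(H-\beta)+k$. By Lemma~\ref{lhide} and (\ref{U}),
\begin{align*}
\E B^q&\le\E\Big[(B+k)^{q-1}\sum_ud_u\one\{d_u>m\}Q(u,v)\Big]\\
&\le\eta w_v\,\E\big[Z(B+k)^{q-1}\big]
\le C\eta w_v\big((\E B^q)^{1/q}+k\big)^{q-1}.
\end{align*}
Hence $(\E B^q)^{1/q}\le C(1+\eta w_v)$, with $C$ independent of $\eta$.
The same bound holds for $B_v(G)$, which is twice the conditional
expectation of $B$ given $G$ and its cells. Markov's inequality and
Lemma~\ref{lkar} now give, for $x\ge1$,
\[
\frac1n\sum_v\PP\big(B_v(G)>x/4\big)
\le Cx^{-q}+\frac Cn\sum_v\min\Big(1,\frac{\eta w_v}{x}\Big)^q
\le Cx^{-q}+CT(x/\eta).
\]
We fix $\eta$ so small that the last expression is at most $T(x)/(2K)$
for all large $x$. This also fixes $m$.

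Suppose that $D_v>x\ge8\kappa(1/2)$ and $B_v(G)\le x/4$. Then $v$ has
more than $x/2$ links from pages with $d_u\le m$. Each of these pages has
$R_u\ge1-c$, so (\ref{pr}) gives $R_v>ax$ with $a=c(1-c)/(2m)$. Thus, for
all large $x$ and all $n$,
\[
\PP(R>ax)\ge\PP(D>x)-\frac{T(x)}{2K}.
\]
Since $T(ax)\asymp T(x)$, this yields the lower bound for $R$. Together
with (i), it also yields the upper bound for $D$.

(iii) Let $0<\eta<1$, $\eta x\ge1$ and $\cH=\{y:w_y>\eta x\}$. Obtain
$G'$ from $G$ by deleting all links with an endpoint in $\cH$, and shrink
the cells accordingly. This can only decrease the matrices $P_\beta$, and
it annihilates their columns in $\cH$. By Remark~\ref{ninfo}, $G'$
satisfies $U(r,w')$ with the same moment bounds, where $w'=1$ on $\cH$
and $w'=w$ elsewhere. As $w'\le\eta x$, Theorem~\ref{tmain} and
Lemma~\ref{lkar} give
\[
\PP\big(F^c(G')>x/2\big)\le\frac{C}{nx}\sum_v\varphi_x(w'_v)
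\le C\eta^qT(\eta x).
\]
Let $E_v$ be the expected number of surfers in $G$ who are at $v$ more
than $\ell$ steps after their first visit to $\cH$. Then
$\sum_vE_v\le F(\cH)c^\ell/(1-c)$. By (\ref{mass}) at the level $\eta x$,
\[
\E F(\cH)\le\eta x|\cH|+\E\sum_vF_v\one\{F_v>\eta x\}
\le Cn\eta x\,T(\eta x).
\]
Hence $\PP(E>x/2)\le Cc^\ell\eta T(\eta x)$. If $v$ cannot be reached from
$\cH$ in at most $\ell$ steps, then $R_v\le F^c_v(G')+E_v$. For large $x$
we have $T(\eta x)\le2\eta^{-\alpha}T(x)$, so the fraction in question is
at most
\[
C\big(\eta^{q-\alpha}+c^\ell\eta^{1-\alpha}\big)T(x).
\]
Here $C$ does not depend on $\eta$ or $\ell$. Choose first $\eta$ and
then $\ell$.
\end{proof}

\begin{note}
The bounds are uniform in $n$. If $x_n\to\infty$, they pass to any
distributional limit of the PageRank, such as those of \cite{GHL}. They
also cover the top ranks: for $T(x)=x^{-\alpha}$ one may have
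$x_n\asymp n^{1/\alpha}$. Part (iii) extends to dependent graphs the
description of highly ranked pages that was obtained on trees in
\cite{Jelenkovic,Olvera}.
\end{note}

\section{Applications}

\subsection{Dependent graphs with given degrees}
\label{given}

We start from a directed version of the motif model of Karrer and
Newman~\cite{Karrer}, and let its links interact. Fix finitely many
{\em shapes}. A shape is a finite digraph without loops, whose vertices
are called {\em ports}. We assume that each shape is either a single link
or has a link into every port. Reciprocal pairs, directed cycles and
cliques are examples. Take $M_\sigma\ge n/K$ labelled copies of each
shape $\sigma$. For each port of $\sigma$, distribute $M_\sigma$ labelled
{\em stubs} among the pages in a prescribed way.

A {\em configuration} $\omega$ assigns, for every port of every shape,
its stubs bijectively to the copies. Each copy then becomes a cell, with
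its ports placed at the pages that own its stubs. We may add any fixed
set of local links. All degrees are deterministic, and we let $d_u$ be
the Out-Degree of $u$, or $1$ if that is zero. A {\em switch} exchanges
the stubs of two copies at one port. We draw $\omega$ with probability
proportional to $e^{\Psi(\omega)}$, where $\Psi$ is any function such that
\begin{equation}\label{energy}
|\Psi(\omega)-\Psi(\omega')|\le J
\quad\mbox{if $\omega$ and $\omega'$ differ by a switch.}
\end{equation}
The constant $J$ is arbitrary, and $\Psi$ need not be a sum over links.
The ordinary configuration model is the case where $\Psi=0$, the only
shape is a link, and there are no local links.

We also consider the {\em simple model}. Here there are $M\ge n/K$
single links and no local links. A configuration is a matching of
out-stubs to in-stubs that creates no loops or parallel links, and we
assume that one exists. The weights are again $e^{\Psi}$, subject to
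(\ref{energy}). For $\Psi=0$ this is the uniform simple digraph with given
degrees.

\begin{theorem}\label{tgibbs}
Let $T$ be a power law of index $\alpha>1$. Suppose that the Out-Degrees
are uniformly integrable, that $\PP(D>x)\le KT(x)$ for $x\ge1$, and that
$\PP(D>x)\ge T(x)/K$ for $1\le x\le x_n$. Then both models satisfy
$U(\infty,1+D)$. For every $c\in(0,1)$ and every $J$,
\[
\PP(R>x)\asymp\PP(D>x)\qquad\mbox{for }C\le x\le x_n/C.
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{tpl}, we only have to verify $U(\infty,1+D)$. We use the
switching method (see e.g.~\cite{McKay}).

In the first model, tell the observer which copies are hidden and which
stubs the visible copies carry. Let $h_\sigma$ be the number of hidden
copies of $\sigma$. Fix such a copy and one of its ports. There are
$h_\sigma$ free stubs for this port. For any two of them, a switch is a
bijection between the configurations that put one or the other on our
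copy. So each has conditional probability at most $e^J/h_\sigma$. This
remains true if we also condition on the stubs at all other ports. Hence
the copy carries two prescribed stubs at two distinct ports with
probability at most $e^{2J}/h_\sigma^2$.

Write $o(a)$ for the number of links that leave the port $a$. Then
$d_uP_\beta(u,v)$ is at most the sum of $o(a)$ over the pairs of distinct
ports $(a,a')$ of $\beta$ that are placed at $(u,v)$. By our assumption
on the shapes, $a'$ receives a link whenever $o(a)>0$. The sum of $o(a)$
over all stubs of $u$ is at most $d_u$, and $v$ owns at most $D_v$ stubs
of ports that receive a link. Summing over the hidden copies, we find
\[
nQ(u,v)\le\frac{e^{2J}}{\varepsilon}\,D_v
\sum_\sigma\frac{n}{\max(h_\sigma,1)} .
\]
Since $h_\sigma$ is binomial and $M_\sigma\ge n/K$, all moments of the
last sum are bounded, by (\ref{chernoff}).

In the simple model, index the links by their out-stubs. Tell the
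observer which of them are hidden, say $h$ in number, and the partners
of the others. Fix a hidden out-stub $i$ at $u$ and a free in-stub $j$ at
$v$. Take a configuration in which $i$ is matched to $j$, and switch this
link with a hidden link $u'\to v'$. The result is a simple graph unless
$v'$ is $u$ or an out-neighbor of $u$, or $u'$ is $v$ or an in-neighbor
of $v$. Let $\Delta$ be the largest of all degrees. The number of
excluded links is at most the sum $f_n$ of the $\Delta+1$ largest
In-Degrees and the $\Delta+1$ largest Out-Degrees. Both degree sequences
are uniformly integrable, so $\Delta=o(n)$ and hence $f_n=o(n)$.

The original configuration can be recovered from the switched one by
switching $i$ with the partner of $j$. Therefore $i$ is matched to $j$
with conditional probability at most $e^J/\max(h-f_n,1)$. Summing over
$i$ and $j$ gives
\[
nQ(u,v)\le\frac{e^J}{\varepsilon}\,D_v\,\frac{n}{\max(h-f_n,1)} ,
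\]
and (\ref{chernoff}) again bounds all moments of the last factor.
\end{proof}

\subsection{Growing Networks}
\label{growing}

Let page $v$ be born at time $v$, and observe the network at time $n$.
The popularity of the pages at time $t$ is described by a probability
distribution $q_t$ on $\{1,\ldots,t\}$. These distributions are given in
advance and may reflect fitness, aging or bursts of attention. The slots
are filled independently. Slot $i$ of page $u$ has a random time
$\tau_{u,i}$ at which its present link was placed, with
$\tau_{u,i}=\infty$ if the slot is empty. Given $\tau_{u,i}=t\le n$, the
link points to $v$ with probability $q_t(v)$.

We make two assumptions, for all real $m\in[1,n]$. The first is that
popularity is bounded by a power law at every stage. With
$W_v(m)=\max_{m/2<t\le m}t\,q_t(v)$, it reads
\begin{equation}\label{G1}
\#\{v:W_v(m)>x\}\le Kmx^{-\alpha},\qquad x>0.
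\end{equation}
The second is that old links lose weight. For some $\lambda>0$,
\begin{equation}\label{G2}
\sum_u\frac1{d_u}\sum_{i=1}^{d_u}\PP(\tau_{u,i}\le m)
\le Km\Big(\frac mn\Big)^\lambda .
\end{equation}
If all links are placed at birth and kept forever, the left-hand side is
$\lfloor m\rfloor$, which corresponds to $\lambda=0$. Condition
(\ref{G2}) holds if a link placed at birth by page $u$ is still intact
with probability $(u/n)^\lambda$. It also holds if each link is placed
anew at each time $t$ with probability $\lambda/t$, where $\lambda\le1$.
It holds as well if links are never removed, but page $u$ keeps adding
them and has of the order of $(t/u)^\lambda$ links at time $t$.

\begin{theorem}\label{tgrow}
Assume (\ref{G1}) with $\alpha>1$ and (\ref{G2}) with $\lambda>0$. Then
for every $c\in(0,1)$ we have $\PP(R>x)\le Cx^{-\alpha}$ for $x\ge1$. If,
moreover, $\|d\|_\alpha\le K$ and $\PP(D>x)\ge x^{-\alpha}/K$ for
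$1\le x\le x_n$, then
\[
\PP(R>x)\asymp\PP(D>x)\asymp x^{-\alpha}\qquad\mbox{for }C\le x\le x_n/C.
\]
\end{theorem}
\begin{proof}
Choose $r$ with $\alpha'<r<(1+\lambda)\alpha'$. Then (\ref{threshold})
holds, and
\[
1-\frac{1+\lambda}r=\frac1\alpha-2\zeta\qquad\mbox{for some }\zeta>0.
\]
Put $m_j=2^{-j}n$ for $0\le j\le\log_2n$. Let $b^{(j)}_u\in[0,1]$ be the
expected fraction of the slots of $u$ with $m_j/2<\tau_{u,i}\le m_j$. By
(\ref{G2}),
\[
\|b^{(j)}\|_r^r\le\|b^{(j)}\|_1\le K2^{-j(1+\lambda)} .
\]
Toss the hiding coin for every slot, including the empty ones, and show
the observer the coins and the visible slots. By independence, the hidden
slots keep their original law. Thus
\[
nQ(u,v)\le\frac2\varepsilon\sum_j2^j\,b^{(j)}_u\,W_v(m_j).
\]
By Minkowski's inequality, $U(r,w)$ holds with a deterministic $Z$ and
\[
w_v=1+\sum_j2^{j(1/\alpha-2\zeta)}W_v(m_j).
\]
If $w_v>1+x$, then the $j$th term exceeds $(1-2^{-\zeta})2^{-j\zeta}x$
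for some $j$. For this $j$ we have
$W_v(m_j)>(1-2^{-\zeta})2^{-j(1/\alpha-\zeta)}x$. By (\ref{G1}),
\[
\PP(w>1+x)\le Cx^{-\alpha}\sum_j2^{-j}\,2^{j(1-\alpha\zeta)}
\le Cx^{-\alpha}.
\]
Now apply Theorem~\ref{tpl}. The assumption on $d$ in its part (ii) holds
because $r'<\alpha$.
\end{proof}

We apply this to preferential attachment. Fix an integer $d\ge1$ and
$a>0$, and give every page $d$ slots. Those of page~1 are empty. Page
$t\ge2$ places $d$ links one after another. Each goes to $v<t$ with
probability proportional to $a$ plus the number of links that $v$ has
received so far. At time $n$, each link of page $t$ is intact with
probability $(t/n)^\lambda$, independently of everything else. Broken
links are ignored in $D$ and $R$, and they do not change the attachment
rule. Put $\alpha=1+a/d$.

We use the P\'olya urn representation of Berger et al.~\cite{Berger}, in
the following form. Let $\xi_1=1$, and let $\xi_v$, $v\ge2$, be
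independent with law ${\rm Beta}(a,(a+d)(v-1))$. Given $\xi=(\xi_v)$, the
links are independent, and a link of page $t$ points to $v<t$ with
probability
\[
q_t(v)=\xi_v\prod_{v<y<t}(1-\xi_y).
\]
To see this, let each link of page $t$ decide in turn whether it lands on
$t-1$, on $t-2$, and so on. The successive decisions about $v$ form a
P\'olya urn with initial weights $a$ and $(a+d)(v-1)$. These urns are
independent, and de Finetti's theorem applies to each of them.

\begin{cor}\label{cpa}
Let $\lambda>0$ and $c\in(0,1)$. For almost every $\xi$ there is a finite
$C$ such that, for all $n$ and all $C\le x\le n^{1/\alpha}/C$, both
$\PP(R>x\mid\xi)$ and $\PP(D>x\mid\xi)$ lie between $x^{-\alpha}/C$ and
$Cx^{-\alpha}$.
\end{cor}
\begin{proof}
Here constants may depend on $\xi$. We have
$\E\xi_v=1/(\alpha'v)+O(v^{-2})$ and $\E\xi_v^j=O(v^{-j})$ for each
integer $j\ge1$. So the series $\sum_v(\xi_v-1/(\alpha'v))$ and
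$\sum_v\xi_v^2$ converge almost surely. It follows that
$\prod_{2\le y\le t}(1-\xi_y)\asymp t^{-1/\alpha'}$. With
$\chi_v=v\xi_v$, we get
\begin{equation}\label{qt}
t\,q_t(v)\asymp\chi_v\,(t/v)^{1/\alpha},\qquad v<t .
\end{equation}
No link is placed at time~1, and we put $q_1(1)=1$. The $\chi_v$ are
independent, have bounded moments of all orders, and converge in law to a
Gamma variable. By the strong law of large numbers and $\chi_1=1$, there
is $\chi_*>0$ such that, for all real $m\ge1$,
\begin{equation}\label{lln}
\sum_{v\le m}\chi_v^{2\alpha}\le Cm,\qquad
\#\{v\le m:\chi_v\ge\chi_*\}\ge m/C .
\end{equation}

Put $y=mx^{-\alpha}$. By (\ref{qt}), $W_v(m)>x$ implies
$\chi_v^{2\alpha}>(v/y)^2/C$. The number of such $v$ is at most
\[
y+Cy^2\sum_{v>y}\chi_v^{2\alpha}v^{-2}\le Cy,
\]
where we summed (\ref{lln}) over dyadic blocks. This is (\ref{G1}), and
(\ref{G2}) is immediate.

Finally, let $v\le n/2$. Given $\xi$, the number of intact links into $v$
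from the pages in $(n/2,n]$ is a sum of independent indicators. By
(\ref{qt}), its mean is at least $\chi_v(n/v)^{1/\alpha}/C$. If $x\ge1$,
$\chi_v\ge\chi_*$ and $v\le nx^{-\alpha}/C$ with $C$ large enough, then
this mean is at least $8x$. Chebyshev's inequality gives
$\PP(D_v>x\mid\xi)\ge1/2$. By (\ref{lln}),
$\PP(D>x\mid\xi)\ge x^{-\alpha}/C$ for $1\le x\le n^{1/\alpha}/C$. The
claim follows from Theorem~\ref{tgrow}.
\end{proof}

\begin{note}
For $\lambda=0$, relation (\ref{qt}) gives
$n\,q_u(v)\le C\chi_v(n/v)^{1/\alpha}(n/u)^{1/\alpha'}$. The last factor
is bounded in $L^r$ exactly when $r<\alpha'$. So, given $\xi$, the model
without decay satisfies $U(r,w)$ with $w_v=1+\chi_v(n/v)^{1/\alpha}$
whenever $1/\alpha+1/r>1$. This is the situation of \cite{BOC}, where
the PageRank has the heavier tail.
\end{note}

\subsection{Sharpness of the threshold}

On the boundary of (\ref{threshold}) the hypothesis can fail almost as
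badly as $\|R\|_1\le1$ permits, for any given damping factor.

\begin{theorem}\label{tsharp}
Let $\alpha>1$, $\alpha_0>1$ and $c\in(0,1)$. There is a sequence of
random graphs, with $n\to\infty$, all $d_u=1$, single links as cells and
no local links, that has the following properties. It satisfies
$U(\alpha',w)$ with $\PP(w>x)\le Kx^{-\alpha}$ for $x\ge1$. Its In-Degrees
satisfy $\PP(D>x)\asymp x^{-\alpha}$ for $1\le x\le n^{1/\alpha}/C$.
However,
\[
\liminf_{n\to\infty}\PP(R>x)\ge x^{-\alpha_0}/C\qquad\mbox{for all }x\ge1.
\]
\end{theorem}
\begin{proof}
Choose an integer $b\ge2$ with $(cb)^{\alpha_0}\ge b$, so that $cb>1$.
Take disjoint sets $V_0,\ldots,V_\ell$ with $|V_j|=b^{\ell-j}$. For each
$j<\ell$, independently, link $V_j$ to $V_{j+1}$ by a uniformly random
$b$-to-one map. Add $b^\ell$ further pages, the $i$th of which has
$\lfloor(b^\ell/i)^{1/\alpha}\rfloor$ in-stubs. Match these stubs
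uniformly and independently to equally many new pages with one link each.
All other slots are empty. Then $n\asymp b^\ell$, and the In-Degrees have
the stated tail.

Show the observer which links are hidden, and let $h_j$ be the number of
hidden links leaving $V_j$. A hidden link from $V_j$ points to a given
$v\in V_{j+1}$ with probability at most $b/h_j$, and no other link can
point to $v$. Hence
\[
\|nQ(\cdot,v)\|_{\alpha'}\le\frac b\varepsilon\cdot
\frac{|V_j|}{\max(h_j,1)}\Big(\frac n{|V_j|}\Big)^{1/\alpha}.
\]
By (\ref{chernoff}), the $i$th moment of $\max_j|V_j|/\max(h_j,1)$ is at
most $(2/\varepsilon)^i+\sum_{m\ge1}m^ie^{-\varepsilon m/8}$. We may
therefore take $w_v=b^{j/\alpha}$ on $V_j$. On the added pages we take
$w_v=1+D_v$, as in Theorem~\ref{tgibbs}. This proves $U(\alpha',w)$, and
$\PP(w>x)\le Kx^{-\alpha}$.

Every $v\in V_j$ has $R_v\ge(1-c)(cb)^j$. Given $x\ge1$, let $j$ be the
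least index for which this exceeds $x$. Then $(cb)^j\le Cx$. For
$\ell\ge j$ we obtain
$\PP(R>x)\ge b^{-j}/C\ge(cb)^{-j\alpha_0}/C\ge x^{-\alpha_0}/C$.
\end{proof}

\section{Discussion}

Our analysis suggests the following answer to the question of
\cite{LSV}. The total amount of PageRank is bounded. A page can therefore
receive much more than its In-Degree warrants only if its links come from
an exceptional set of pages. For this to change the exponent, such sets
must be concentrated enough to make hidden links predictable, and
(\ref{threshold}) measures how much concentration is needed. Independence
is one way to prevent it, but bounded interactions, motifs and
short-range clustering do no harm either.

The same principle reconciles the stochastic equation with Growing
Networks. Under preferential attachment, the oldest pages form such an
exceptional set, since they link only to each other. Their concentration
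is exactly critical. For this reason any positive rate of link decay is
enough to bring the two exponents together again.

There are several limits to what we have proved. We obtain the order of
the expected tails for fixed $c$, and not the exact constants that are
known for the configuration model \cite{Chen,Olvera}. We do not control
the limit $c\to1$. Our condition is sharp as a relation between $\alpha$
and $r$, but it is not necessary for each individual graph; for example,
the upper bound of \cite{HHL} holds for all undirected graphs. Spatial
models in which hubs attract links from all distance scales are not
covered, because such links are neither local nor unpredictable. Neither
is preferential attachment in which broken links cease to attract new
ones. It would be interesting to extend the level-set inequality to these
cases, and to estimate the norms in (\ref{U}) by link prediction on real
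Web data.

\end{document}
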